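\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\numberwithin{equation}{section}

\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}
\baselineskip=15pt

\title[An elementary noncommutative Borsuk-Ulam argument]
{An elementary proof of the noncommutative Borsuk-Ulam theorem in the torsion case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact quantum group $(H,\Delta)$ with a non-trivial character of finite order act freely
on a unital C*-algebra~$A$. D\k{a}browski, Hajac and Neshveyev proved that no $*$-homomorphism from
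$A$ to the join $A\circledast^\delta H$ is equivariant. The known proofs rest on a cohomological
index or on Dold's generalization of the Borsuk-Ulam theorem. We give a short proof that quotes no
theorem of algebraic topology. By compactness, a certain product of differences of group-valued
functions vanishes. An equivariant $*$-homomorphism would allow us to remove its factors one at a
time, and to conclude that the order of the character divides~$1$. We also give a direct proof of
the K-theoretic theorem of type~II due to the same authors.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\noindent
The purpose of this note is to give a self-contained proof of the main theorem of D\k{a}browski,
Hajac and Neshveyev \cite[Theorem~2.2]{dhn}, which settles the torsion case of the type-I conjecture
of~\cite{bdh}. It is restated in full as Theorem~\ref{mainthm}. The proof uses only compactness,
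identities between finite sums, and basic properties of characters and tensor products of
C*-algebras. Section~\ref{typeII}, which treats the type-II results of~\cite{dhn}, is not needed
for it.

\subsection{Around the classical torsion theorem}
The difficulty of the main theorem lies in its commutative case:

\begin{theorem}[Volovikov, Corollary~3.1 in \cite{v}]\label{classical}
Let a non-trivial finite group $G$ act freely by homeomorphisms on a non-empty compact Hausdorff
space~$X$. Then an equivariant continuous map $f\colon X\to X$ is \emph{not} homotopic to a
constant map.
\end{theorem}
\noindent
This contains the Borsuk-Ulam theorem, because an odd map $S^{n+1}\to S^n$ would restrict to a
null-homotopic odd self-map of the equator.

There are two established routes to Theorem~\ref{classical}, both described in~\cite{mv}. The first
one constructs an index from the Smith sequences in \v{C}ech cohomology, and shows that it is finite
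and grows under the join with the group~\cite{v}. The second one constructs equivariant maps
from all iterated joins of $G$ to~$X$, maps $X$ to a finite-dimensional free $G$-space, and applies
Dold's theorem \cite{d,p}. That theorem is in turn proved by means of the degree, the fixed-point
index or the Lefschetz number (see \cite{pr} for a recent combinatorial treatment). Passer
\cite[Theorem~2.3, Corollary~2.4]{p} extended the result to actions of finite cyclic groups on
C*-algebras by passing to the space of characters. The proof in \cite{dhn} reduces the quantum case
to his corollary through induced actions of quantum subgroups.

We keep Passer's passage to characters, but replace the topological theory by one computation. It
requires no iterated joins, auxiliary spaces, exact sequences, or reduction to prime order. Its
ingredients have classical origins. The cochains and the prism formula of Lemma~\ref{prism} are those
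of Alexander-Spanier theory \cite[Chapter~6]{sp}. The product \eqref{omega} represents a power of the
Berstein-Schwarz class \cite{s,dr}, which was recently used in \cite{cd} to \emph{construct}
equivariant maps. The closest precedent for our descent step is the principle, going back to Conner
and Floyd~\cite{cf}, that an equivariant map between spaces of the same finite index is non-zero on
cohomology in that degree (see \cite{v,mv}). The simplification comes from using a different
discontinuous trivialization of the action in each factor of~\eqref{omega}. The product then
vanishes for an evident reason, and it has an explicit primitive.

Let $M$ be an abelian group and $k\geq-1$. A \emph{$k$-cochain} is an arbitrary function
$c\colon X^{k+1}\to M$. In particular, a $(-1)$-cochain is an element of~$M$. We put
\begin{align*}
(dc)(x_0,\dots,x_{k+1})&:=\sum_{i=0}^{k+1}(-1)^i c(x_0,\dots,\widehat{x_i},\dots,x_{k+1}),\\
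(f^*c)(x_0,\dots,x_k)&:=c(f(x_0),\dots,f(x_k)),
\end{align*}
so that $d^2=0$. For $k\geq0$, we write $c\approx c'$ iff $c$ and $c'$ agree on a neighbourhood of the
diagonal $\{(x,\dots,x)\mid x\in X\}$. For $k=0$ this means equality.

We write actions on the right. If $M$ is a $G$-module, then
$$
(Nc)(x_0,\dots,x_k):=\sum_{g\in G}c(x_0g^{-1},\dots,x_kg^{-1})\,g
$$
is an equivariant function. The operator $N$ commutes with~$d$, commutes with $f^*$ for
equivariant~$f$, and preserves~$\approx$ because $G$ is finite.

\begin{lemma}\label{prism}
Let $f\colon X\to X$ be homotopic to a constant map, and let $y$ be a $k$-cochain, $k\geq0$, with
$dy\approx0$. Then $f^*y\approx d\eta$ for some $(k-1)$-cochain~$\eta$.
\end{lemma}
\begin{proof}
Take a homotopy $h_t$ with $h_0$ constant and $h_1=f$. For $s,t\in[0,1]$ and a $j$-cochain~$c$, put
$$
(Pc)(x_0,\dots,x_{j-1}):=\sum_{i=0}^{j-1}(-1)^i
c(h_sx_0,\dots,h_sx_i,h_tx_i,\dots,h_tx_{j-1}).
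$$
Then $h_t^*y-h_s^*y=dPy+Pdy$. Indeed, in the expansion of $Pdy$, the terms omitting one of the two
middle entries $h_sx_i$, $h_tx_i$ telescope to the left-hand side, and the others add up to~$-dPy$.

Fix~$s$. If $t=s$ and $x_0=\dots=x_k$, all arguments of $dy$ in $Pdy$ lie on the diagonal. As $X$ is
compact, the tube lemma gives $Pdy\approx0$ for all $t$ close to~$s$. Hence the validity of the claim
for $h_t$ is locally constant in~$t$, and it suffices to check it for~$h_0$. The cochain $h_0^*y$ is a
constant~$m$. If $k$ is even, it is $d$ of the constant $(k-1)$-cochain~$m$. If $k$ is odd, then
$m=h_0^*dy=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classical}]
Let $I\subset\Z[G]$ consist of the elements whose coefficients add up to zero. We let $G$ act
diagonally on tensor products over~$\Z$, and trivially on $I^{\ot0}=\Z$. Since $\Z[G]=\Z e\oplus I$ as
an abelian group, $I^{\ot k}$ is a submodule of $\Z[G]\ot I^{\ot(k-1)}$.

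Call any equivariant function $u\colon X\to G$, continuous or not, a \emph{labelling}. Labellings
$u_1,\dots,u_k$ define the $I^{\ot k}$-valued $k$-cochain
\begin{equation}\label{omega}
\omega(u_1,\dots,u_k)(x_0,\dots,x_k):=\bigotimes_{i=1}^k\big(u_i(x_i)-u_i(x_{i-1})\big),
\end{equation}
which for $k=0$ is the constant~$1$. For a labelling $u$ and a cochain $c$ of non-negative degree,
write $(uc)(x_0,x_1,\dots):=u(x_0)\ot c(x_0,x_1,\dots)$. By the definition of~$d$,
$$
d(uc)(x_0,x_1,\dots)=\big(u(x_1)-u(x_0)\big)\ot c(x_1,\dots)+u(x_0)\ot(dc)(x_0,x_1,\dots).
$$
As $d1=0$ and $d^2=0$, induction on $k\geq1$ yields
\begin{equation}\label{primitive}
\omega(u_1,\dots,u_k)=d\big(u_1\,\omega(u_2,\dots,u_k)\big).
\end{equation}

Say that $k\geq0$ is \emph{good} iff
\begin{equation}\label{good}
\omega(u_1,\dots,u_k)\approx dN\xi
\end{equation}
for some labellings $u_1,\dots,u_k$ and some $I^{\ot k}$-valued $(k-1)$-cochain~$\xi$. Suppose that
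$f$ is homotopic to a constant map. The following three claims give a contradiction.

\smallskip\noindent
(1) \emph{Zero is not good.} For $k=0$, \eqref{good} reads $1=|G|\,\xi$ with $\xi\in\Z$.

\smallskip\noindent
(2) \emph{Some number is good.} As the action is free and $X$ is compact Hausdorff, we can cover $X$
by open sets $O_1,\dots,O_m$, each meeting every orbit at most once. Enlarge $O_i$ to a set $F_i$ of
orbit representatives, and put $u_i(xg):=g$ for $x\in F_i$. Then $u_i$ is constant on~$O_i$, so
$\omega(u_1,\dots,u_m)$ vanishes on each $O_i^{m+1}$. Thus \eqref{good} holds with $k=m$ and $\xi=0$.

\smallskip\noindent
(3) \emph{If $k\geq1$ is good, then so is $k-1$.} Assume \eqref{good}, and write
\begin{equation}\label{y}
y:=u_1\,\omega(u_2,\dots,u_k)-N\xi=\sum_{g\in G}g\ot y_g,
\end{equation}
where the $y_g$ are $I^{\ot(k-1)}$-valued $(k-1)$-cochains. By \eqref{primitive} and \eqref{good},
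$dy\approx0$. Hence $dy_e\approx0$, and Lemma~\ref{prism} gives $f^*y_e\approx d\eta$. Since $y$ is
equivariant, we have $y_g(x_0,\dots)=y_e(x_0g^{-1},\dots)\,g$, so $\sum_gy_g=Ny_e$. Now sum the
coefficients in the first tensor factor of~\eqref{y}. This sends the values of $u_1$ to~$1$ and
annihilates~$N\xi$, whence $\omega(u_2,\dots,u_k)=Ny_e$. Therefore
$$
\omega(u_2\circ f,\dots,u_k\circ f)=f^*Ny_e=Nf^*y_e\approx dN\eta.
$$
As the $u_i\circ f$ are again labellings, $k-1$ is good.
\end{proof}

\subsection{Quantum preliminaries}
We work in the setting of~\cite{dhn}. From now on, C*-algebras and $*$-homomorphisms are unital, and
tensor products of C*-algebras are minimal. A subset is \emph{total} iff its linear span is dense.

\subsubsection{Compact quantum groups and free actions}
A \emph{compact quantum group} is a C*-algebra $H$ with an injective coassociative $*$-homomorphism
$\Delta\colon H\to H\ot H$ for which $\Delta(H)(1\ot H)$ and $(H\ot1)\Delta(H)$ are total. Its
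\emph{action} on $A$ is an injective $*$-homomorphism $\delta\colon A\to A\ot H$ such that
$(\delta\ot\id)\delta=(\id\ot\Delta)\delta$ and $\delta(A)(1\ot H)$ is total. The action is
\emph{free} iff $(A\ot1)\delta(A)$ is total. For example, $\Delta$ is a free action on~$H$.

\subsubsection{The join and the cone}
These are the C*-algebras
\begin{align*}
A\circledast^\delta H&:=\{p\in C([0,1],A\ot H)\mid p(0)\in\C\ot H,\ p(1)\in\delta(A)\},\\
\CC A&:=\{p\in C([0,1],A)\mid p(0)\in\C\}.
\end{align*}
The quantum group acts on the join by applying $\id\ot\Delta$ pointwise. For a map $\varphi$ into
either algebra, we write $\varphi_t:=\ev_t\circ\varphi$. Thus
$\varphi\colon A\to A\circledast^\delta H$ is equivariant iff
\begin{equation}\label{equivariance}
(\id\ot\Delta)\varphi_t=(\varphi_t\ot\id)\delta\qquad\text{for all }t\in[0,1].
\end{equation}

\subsubsection{Characters}
Let $X_A$ be the set of characters of~$A$. It is compact Hausdorff in the weak* topology. For
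$x\in X_A$ and $g\in X_H$, put
$$
xg:=(x\ot g)\delta\in X_A.
$$
This is continuous in each variable. For $(A,\delta)=(H,\Delta)$ it is the convolution product.
By coassociativity, $X_H$ is a semigroup and $(xg)g'=x(gg')$. If $\delta$ is free, then
\begin{equation}\label{cancel}
xg=xg'\quad\Longrightarrow\quad g=g',
\end{equation}
because $x\ot g$ is determined by its values $(x\ot g)\big((a\ot1)\delta(b)\big)=x(a)\,(xg)(b)$.

The next fact is well known. We include a proof, using the idempotent argument of Ellis~\cite{e}.

\begin{lemma}\label{counit}
If $H$ has a character, then it has a counit, that is, a character $\eps$ with
$(\eps\ot\id)\Delta=\id=(\id\ot\eps)\Delta$. Moreover, $(\id\ot\eps)\delta=\id$ for every
action~$\delta$.
\end{lemma}
\begin{proof}
By compactness, $X_H$ has a minimal non-empty closed subsemigroup~$S$. Take $g\in S$. Minimality gives
$gS=S$, so $g\eps=g$ for some $\eps\in S$. Then $g\eps\eps=g\eps$, so $\eps\eps=\eps$
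by~\eqref{cancel}. Consequently, the $*$-endomorphism $(\id\ot\eps)\delta$ is idempotent. Its range is
dense because $\delta(A)(1\ot H)$ is total, so it is the identity. The same reasoning applies to
$(\id\ot\eps)\Delta$ and $(\eps\ot\id)\Delta$.
\end{proof}

\section{The noncommutative Borsuk-Ulam theorem of type I}

\begin{theorem}[Theorem~2.2 in \cite{dhn}]\label{mainthm}
Let $\delta$ be a free action of a compact quantum group $(H,\Delta)$ on a unital C*-algebra~$A$, and
suppose that $H$ has a character~$\chi$. Then the following are equivalent:
\begin{gather}
\nexists\ \text{equivariant $*$-homomorphism }\varphi\colon A\longrightarrow A\circledast^\delta H,
\label{join}\\
\nexists\ \text{$*$-homomorphism }\gamma\colon A\longrightarrow\CC A
\text{ with }\delta\gamma_1=(\gamma_1\ot\id)\delta.\label{cone}
\end{gather}
Both statements hold if $\chi\neq\eps$ and some positive convolution power of $\chi$ equals~$\eps$.
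\end{theorem}

\begin{proof}
To pass between $\gamma$ and $\varphi$, we use the same two formulas as~\cite{dhn}. Given $\gamma$ as
in~\eqref{cone}, put $\varphi_t:=(\gamma_t\ot\id)\delta$. This path is pointwise norm continuous, and
it satisfies \eqref{equivariance} by coassociativity. Since $\varphi_0(A)\subseteq\C\ot H$ and
$\varphi_1=\delta\gamma_1$, it defines a map as in~\eqref{join}.

Conversely, given $\varphi$ as in~\eqref{join}, put $\gamma_t:=(\id\ot\eps)\varphi_t$. Then
$\gamma_0(A)\subseteq\C$. From $\varphi_1(A)\subseteq\delta(A)$ and $(\id\ot\eps)\delta=\id$ we get
$\varphi_1=\delta\gamma_1$. Applying $\id\ot\eps\ot\id$ to \eqref{equivariance}, we get
$\varphi_1=(\gamma_1\ot\id)\delta$. Hence $\gamma$ is a map as in~\eqref{cone}, and the equivalence is
proved.

Assume now that $\chi\neq\eps$ has finite order, and that $\gamma$ as in \eqref{cone} exists. The
powers of $\chi$ form a non-trivial finite group~$G$. By Lemma~\ref{counit} and~\eqref{cancel}, it acts
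freely on~$X_A$. This space is non-empty, as it contains~$\gamma_0$. The formula
$h_t(x):=x\circ\gamma_t$ defines a homotopy of self-maps of~$X_A$, because characters have norm one and
each $t\mapsto\gamma_t(a)$ is norm continuous. The map $h_0$ is constant, and $h_1$ is equivariant:
$$
h_1(xg)=(x\ot g)\delta\gamma_1=\big((x\circ\gamma_1)\ot g\big)\delta=h_1(x)g.
$$
This contradicts Theorem~\ref{classical}.
\end{proof}

\begin{remark}
The assumption of finite order cannot be dropped. Chirvasitu and A.~D\k{a}browski \cite{cd} recently
found free actions of the $p$-adic integers $\Z_p$ on compact Hausdorff spaces $X$ that admit
equivariant maps $X*\Z_p\to X$.
\end{remark}

\section{The noncommutative Borsuk-Ulam theorems of type II}\label{typeII}

\subsection{The torsion case}
A character $\alpha$ of $A$ gives the equivariant $*$-homomorphism
$(\alpha\ot\id)\delta\colon A\to H$. Composing with it, we obtain, as in~\cite{dhn}:

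\begin{corollary}
In the setting of Theorem~\ref{mainthm}, let $\chi\neq\eps$ have finite order, and let $A$ have a
character. Then there is \emph{no} equivariant $*$-homomorphism $H\to A\circledast^\delta H$.
\end{corollary}

\subsection{The K-theoretic variant}
For matrices $w$ and $U$ of matching sizes, let $w\odot U:=(w\ot1)(1\ot U)$ be the matrix with entries
$\sum_kw_{ik}\ot U_{kj}$. A finite-dimensional representation $V$ of $(H,\Delta)$ has a matrix
$U\in GL_n(H)$ with $\Delta(U)=U\odot U$. In the corresponding basis, the associated module
$\mathcal{P}_H(A\circledast^\delta H)\Box V$ of \cite{dhn} is the space of rows
$$
E_U:=\{p\in(A\circledast^\delta H)^n\mid(\id\ot\Delta)(p(t))=p(t)\odot U\text{ for all }t\}.
$$
It is a left module over the fixed-point algebra $B:=E_1$.

\begin{theorem}[Theorem~3.3 in \cite{dhn}]
Let $\delta$ be a free action of $(H,\Delta)$ on~$A$. Suppose that $A$ has a character or that
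$(A,\delta)=(H,\Delta)$. If $[U]\neq0$ in $K_1(H)$, then the $B$-module $E_U$ is \emph{not} stably
free.
\end{theorem}

The proof in \cite{dhn} uses a pullback theorem for associated modules, Milnor idempotents and the
Mayer-Vietoris sequence. Instead, we carry out the classical clutching argument (cf.~\cite{a,bdh})
directly: a basis of $E_U$ yields a path from a scalar matrix to~$U$.

\begin{proof}
If $z\in A\ot H$ satisfies $(\id\ot\Delta)(z)=z\ot1$, then applying the Haar state to the last factor
shows that $z\in A\ot\C$. For $p\in E_U$, this applies to the entries of $p(t)(1\ot U^{-1})$, so
$p(t)=w(t)\odot U$ for a unique $w(t)\in A^n$. Since $\delta\ot\id$ and $\id\ot\Delta$ agree
on~$\delta(A)$, the assignment $p\mapsto w$ identifies $E_U$ with the Banach space
$$
\{w\in C([0,1],A^n)\mid w(0)\in\C^n,\ \delta(w(1))=w(1)\odot U\}.
$$

Suppose that $E_U$ is stably free. As $E_U\oplus B^k=E_{U\oplus1_k}$, we may assume that it is free.
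Let the rows of an $l\times n$ matrix $W$ over $C([0,1],A)$ form a basis. By the open mapping theorem,
there is $K$ with $\|b\|\leq K\|bW\|$ for all $b\in B^l$.

Both $B^l$ and $E_U$ contain all continuous row-valued functions supported in~$(0,1)$. Fix $0<t<1$,
and multiply constant rows by bump functions of height one with supports shrinking to~$t$. We find
that the map $A^l\ni c\mapsto cW(t)\in A^n$ is onto, and that $\|c\|\leq K\|cW(t)\|$. Thus the
matrices $W(t)$, $0<t<1$, have uniformly bounded inverses, so their limits $W(0)$ and $W(1)$ are
invertible too. As $W(0)$ is a scalar matrix, $l=n$.

If $A$ has a character~$\alpha$, put $\pi:=(\alpha\ot\id)\delta$, so that
$\pi(W(1))=\alpha(W(1))\,U$. If $(A,\delta)=(H,\Delta)$, put $\pi:=\id$. In this case the entries of
$W(1)U^{-1}$ satisfy $\Delta(z)=z\ot1$, so they are scalars. In both cases, $t\mapsto\pi(W(t))$ is a
path in $GL_n(H)$ from an element of $GL_n(\C)$ to an element of $GL_n(\C)\,U$. Hence $[U]=0$, a
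contradiction.
\end{proof}

\end{document}
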